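# Universal Amplitude of the Néel Temperature in Doped Spin Ladder Systems near the Quantum Critical Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Néel temperature $T_N$ of three-dimensionally coupled spin ladders containing a small density $n$ of nonmagnetic impurities. At the quantum critical point of the undoped system, scaling theory gives $T_N\propto n^{1/3}$ but leaves the amplitude and the logarithmic factors open. We show that the continuum theory has a loop expansion in the inverse logarithm of the concentration, in which each impurity spin is treated exactly. The logarithms cancel in $T_N$, and $k_BT_N/\hbar c\,n^{1/3}$ tends to $(33/20)^{1/3}$ for induced spins 1/2, where $c$ is the magnon velocity of the host. We also obtain the phase boundary to next-to-leading order, the crossover function, and the one-loop equation of state of the ground state.

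KEYWORDS: spin ladder, nonmagnetic impurity, quantum critical point, Néel temperature, universal amplitude

---

The singlet ground state of a spin-gapped Mott insulator is very sensitive to dilution. The ladder compound SrCu₂O₃ orders antiferromagnetically when about one percent of Cu is replaced by Zn [1]. The same happens in Mg-doped TlCuCl₃, whose gap can also be closed by pressure [2]. Each vacancy releases a spin 1/2, and the host mediates unfrustrated interactions between these spins [3].

Imada and Iino [4] organized this problem around the quantum critical point (QCP) of the undoped system. Let $x$ be the impurity concentration and $\delta=J_{Lc}-J_L$ the distance of the interladder coupling from its critical value. In three dimensions they found a weak-coupling (WC) region $x\ll\delta^{3/2}$, where $T_N$ is exponentially small. Outside it they found a strong-coupling (SC) region with $T_N\propto x^{1/3}$ and staggered magnetization $M_s\propto x^{\beta/3\nu}$.

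Vojta, Buragohain and Sachdev [5] supplied the field theory of the impurities and showed that their effects are universal in two dimensions, without calculating the ordering transition. In three dimensions, the constant in the WC exponential has been estimated from percolation theory [6]. A linear dependence of $T_N$ on $x$ has been obtained from estimates of the mean exchange [6, 7]. Logarithmic corrections are known for the undoped magnet [8] and for one impurity [9]. To our knowledge, neither the amplitude nor the logarithms of the SC laws have been determined. Scaling alone cannot fix them, because the bulk coupling and the impurity coupling are both marginal.

In this letter we solve the SC region in the dilute limit. Let $n\propto x$ be the number of impurities per volume, $S$ the induced spin, and $c=(c_xc_yc_z)^{1/3}$ the mean magnon velocity of the critical host. At $\delta=0$ we find

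$$
k_BT_N=\hbar c\left[\frac{11}{5}S(S+1)\,n\right]^{1/3}\left[1+b_S\frac{\ln|\ln x|}{|\ln x|}+O\!\left(\frac1{|\ln x|}\right)\right],\tag{1}
$$

$$
b_S=1-\frac{2\pi^2}{11}\left[S(S+1)-\frac13\right].
$$

For $S=1/2$ the amplitude is $(33/20)^{1/3}\simeq1.182$ and $b_S\simeq0.252$. Neither number depends on the microscopic couplings. We also show that the SC region divides into two parts, as summarized in Table I.

The derivation uses renormalized perturbation theory for the continuum model, and we state the order of the omitted terms. It is an asymptotic calculation in the usual sense of critical phenomena, not a mathematical theorem about the lattice Hamiltonian.

**Table I.** Regions for small $\delta>0$. The boundaries are $x_c\sim\delta^{3/2}|\ln\delta|^{-15/22}$ and $x^*\sim\delta^{3/2}|\ln\delta|^{9/11}$.

| Region | Range | $T_N$ |
|---|---|---|
| WC | $x\ll x_c$ | exponentially small [4, 6] |
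| SC, linear | $x_c\ll x\ll x^*$ | $\propto x\,\delta^{-1}\lvert\ln\delta\rvert^{-6/11}$ |
| SC, critical | $x\gg x^*$ | leading term of eq. (1) |

We rescale the coordinates to make the velocity isotropic, set $\hbar=k_B=c=1$, and write $X=S(S+1)$. The model [5] for the staggered field $\boldsymbol\phi$ and the induced spins is

$$
\mathcal S_b=\int d^3r\,d\tau\left[\frac12(\partial_\mu\boldsymbol\phi)^2+\frac s2\boldsymbol\phi^2+\frac{\lambda}{24}(\boldsymbol\phi^2)^2\right],\qquad
\mathcal H_{\rm imp}=-\gamma\sum_i\sigma_i\,\mathbf S_i\cdot\boldsymbol\phi(\mathbf r_i).\tag{2}
$$

The positions $\mathbf r_i$ are Poisson distributed, and the sublattice signs $\sigma_i=\pm1$ are independent and equally probable. The mass term $s$ vanishes at the QCP. For $\delta>0$ the host has a gap $\Delta\simeq\sqrt s$ and a correlation length $\xi=1/\Delta$. As usual, we assume that the lattice model lies in the domain of attraction of $\lambda=\gamma=0$.

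Define $g=\lambda/8\pi^2$, $y=\gamma^2/4\pi^2$ and $\ell=\ln(J/\mu)$, where $J$ is the exchange scale and $\mu$ the $\overline{\rm MS}$ renormalization scale. The known flow equations [5, 10] are

$$
\frac{dg}{d\ell}=-\frac{11}{6}g^2+\frac{23}{12}g^3,\qquad \frac{d\ln s}{d\ell}=-\frac56g,
$$

$$
\frac{dy}{d\ell}=-2y^2+2y^3-\frac5{72}g^2y-\frac{2\pi^2}{3}\left(X-\frac13\right)gy^2 .\tag{3}
$$

To leading order, $g=6/(11\ell)$, $y=1/(2\ell)$ and $s\propto\delta\,\ell^{-5/11}$. Inserting these into the higher terms of the equations for $1/g$ and $1/y$ and integrating gives

$$
\frac{6}{11g}=\ell-\frac{69}{121}\ln\ell+O(1),\qquad
\frac1{2y}=\ell+\left[\frac{2\pi^2}{11}\left(X-\frac13\right)-\frac{58}{121}\right]\ln\ell+O(1).
$$

The bare couplings enter only the $O(1)$ terms. Therefore

$$
\frac{\gamma^2}{\lambda}=\frac{11}{24}\left[1-\frac{1+2\pi^2(X-\frac13)}{11}\,\frac{\ln\ell}{\ell}+O(\ell^{-1})\right].\tag{4}
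$$

Both couplings vanish at low energy, but their ratio is universal. In error estimates we count $y$ as $O(g)$.

This fact makes a finite density of impurities tractable. The partition function of one spin in a time-dependent field is

$$
Z_\sigma[\boldsymbol\psi]=\frac1{2S+1}{\rm Tr}\,T_\tau\exp\left(\sigma\int_0^{1/T}d\tau\,\boldsymbol\psi\cdot\mathbf S\right).
$$

The Poisson average of $\prod_if(\mathbf r_i)$ is $\exp[n\int d^3r\,(f-1)]$, as in the theory of random scatterers [11]. With replicas labeled by $a$, the disorder average thus gives the exact action

$$
\mathcal S_R=\sum_a\mathcal S_b[\boldsymbol\phi_a]-n\int d^3r\left\{\frac12\sum_{\sigma=\pm1}\prod_aZ_\sigma[\gamma\boldsymbol\phi_a(\mathbf r,\cdot)]-1\right\}.\tag{5}
$$

In terms of $\boldsymbol\psi=\gamma\boldsymbol\phi$, the product $\gamma^2\mathcal S_R$ contains the parameters only through $s$, $\lambda/\gamma^2$ and $n\gamma^2$. At fixed values of these, $\gamma^2$ counts loops. No expansion in $1/S$ is involved. In the limit of zero replicas, the uniform saddle point obeys

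$$
s\phi+\frac\lambda6\phi^3=n\gamma\langle S^z\rangle_h,\qquad h=\gamma\phi,\tag{6}
$$

where the average is for a free spin in the field $h$. Molecular-field equations of this form have long been used for local moments in nearly ferromagnetic Pd [12]. Here the equation is the first term of a controlled expansion.

We first locate the transition to one-loop order, by expanding eq. (5) in powers of the field. Each leg of an impurity vertex carries a factor $\sigma\gamma$. Only vertices with an even number $2p$ of legs survive the sum over $\sigma$, and they are of order $n\gamma^{2p}$. Since a free spin is conserved, the two-leg vertex acts only on the static component $\boldsymbol\phi_0$. It gives a free energy $-\chi_0h^2/2$ per impurity, with $h=\gamma\phi_0$ and $\chi_0=X/3T$.

For the next term we need the susceptibility of a spin in the field $h$ at Matsubara frequencies $\omega_j\ne0$. Its longitudinal part vanishes, and

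$$
\chi_{xx}=\chi_{yy}=\frac{\langle S^z\rangle_h\,h}{h^2+\omega_j^2}=\frac{\chi_0h^2}{\omega_j^2}+O(h^4).\tag{7}
$$

To second order, the nonstatic modes change the free energy of the spin by $-\frac12\gamma^2T\sum_{j\ne0}D_j(\chi_{xx}+\chi_{yy})$. Here $D_j=\int_k(k^2+\omega_j^2+s)^{-1}$ and $\int_k=\int d^3k/(2\pi)^3$.

Following the standard method of dimensional reduction [13], we integrate out these modes. The field $\boldsymbol\varphi=\boldsymbol\phi_0/\sqrt T$ then has the action

$$
\mathcal S_3=\int d^3r\left[\frac12(\nabla\boldsymbol\varphi)^2+\frac r2\boldsymbol\varphi^2+\frac u{24}(\boldsymbol\varphi^2)^2+\cdots\right],\qquad u=\lambda T,\tag{8}
$$

$$
r=s+\frac56\lambda T\sum_{j\neq0}D_j-n\gamma^2\chi_0\left[1+2\gamma^2T\sum_{j\ne0}\frac{D_j}{\omega_j^2}\right].\tag{9}
$$

The dots include two quartic vertices of order $n\gamma^4/T^2$. One describes the saturation of the spins. The other mixes replicas and describes fluctuations of the impurity density.

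In dimensional regularization, the one-loop corrections to the mass in eq. (8) are proportional to $\sqrt r$. The critical value $r_c$ is therefore of second order in the quartic couplings, up to a logarithm. With $T\sum_{j\neq0}D_j=T^2/12$ at $s=0$, the leading equation for the transition is

$$
s+\frac5{72}\lambda T_N^2=\frac{n\gamma^2X}{3T_N}.\tag{10}
$$

The couplings are taken at $\mu\sim T_N$, or at $\mu\sim\Delta$ if the gap is larger. There are three corrections to this equation.

- The $s$ dependence of the second term of eq. (9) changes $s$ by a relative amount $O(g)$.
- The part $u^2\ln g$ of $r_c$ is $O(g\ln g)$ relative to the thermal term. The part $(n\gamma^4/T^2)^2$ is of order $n\gamma^6/T^3$ relative to the impurity term, up to a logarithm. By eq. (10), $n\gamma^6/T^3$ is at most $O(g^3)+O((n\xi^3)^{-2})$.
- The square bracket in eq. (9) is $1+O(g)$ unless $T\ll\Delta$. For $T\ll\Delta$ we use $D_j=-(\omega_j^2+\Delta^2)^{1/2}/4\pi$ and $T\sum_{j\ne0}\omega_j^{-2}=1/12T$. The bracket becomes $1-\gamma^2\Delta/(24\pi T)+O(g)$.

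The last correction gives, for $1\ll n\xi^3\ll\ell$,

$$
T_N=\frac{\gamma^2Xn}{3\Delta^2}\left[1-\frac1{8\pi Xn\xi^3}+\cdots\right],\qquad \gamma^2\simeq\frac{2\pi^2}{\ell}.\tag{11}
$$

This fixes the coefficient of the linear law estimated in ref. 6, together with its first correction. It also shows that the expansion fails at $n\xi^3\sim1$, which is the boundary $x_c$ of the WC region.

Equation (10) thus holds throughout the SC region. Using eq. (4), it becomes the crossover equation

$$
T_N^3\pm T_1^2T_N=T_0^3,\qquad T_0^3=\frac{11}5Xn,\qquad T_1^2=\frac{72|s|}{5\lambda},\tag{12}
$$

where the sign is that of $\delta$. For $\delta>0$ we have $T_1^2=33\,\ell\Delta^2/(10\pi^2)$. For $\delta<0$, $T_1$ is the Néel temperature of the undoped magnet.

The two boundaries in Table I follow from $\Delta^2\propto\delta\,\ell^{-5/11}$ and $T_1^2\propto\delta\,\ell^{6/11}$. The condition $n\xi^3\sim1$ gives $x_c$, while $T_0\sim T_1$ gives $x^*$. The cube-root law therefore begins at a concentration larger than $x_c$ by a factor $|\ln\delta|^{3/2}$.

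We next carry the calculation one order further in the critical region, where $n\lesssim T^3$ and $|s|\lesssim gT^2$. The action (5) is translation invariant and local in space, so $n$ enters only as a coupling. The only momentum scale in the matching to eq. (8) is $T$. A bulk vertex or a factor $s$ counts as $g$, and an impurity vertex with $2p$ legs counts as $g^p$.

Through order $g^2$ we need the two-loop bulk diagrams and the impurity term of eq. (9). The other impurity diagrams of this order contain a purely static massless loop and vanish in dimensional regularization.

In $d=3-2\epsilon$ dimensions let $I_p=T\sum_j\int_k(k^2+\omega_j^2)^{-p}$, and choose $\mu=4\pi e^{-\gamma_E}T$, where $\gamma_E$ is Euler's constant. The standard sum-integrals [13] are

$$
I_1=\frac{T^2}{12}\left[1+2\epsilon(1+z_1-\gamma_E)\right],\qquad I_2=\frac1{16\pi^2\epsilon}+O(\epsilon),\qquad z_1=\frac{\zeta'(-1)}{\zeta(-1)} .
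$$

The massless sunset sum-integral vanishes at zero external momentum [13]. The identity $\int_k(k^2+\omega^2)^{-2}=(1-d/2)\,\omega^{-2}\int_k(k^2+\omega^2)^{-1}$ gives $T\sum_{j\ne0}D_j/\omega_j^2=-2I_2/(1-2\epsilon)$ at $s=0$. The bare mass of the static theory is then

$$
r_B=s_B+\frac56\lambda_B(I_1-sI_2)-\frac{25}{36}\lambda^2I_1I_2-n\gamma_B^2\chi_0\left[1-\frac{4\gamma^2I_2}{1-2\epsilon}\right].\tag{13}
$$

The counterterms corresponding to eq. (3) are

$$
s_B=s\left(1+\frac{5g}{12\epsilon}\right),\qquad\lambda_B=\lambda\left(1+\frac{11g}{12\epsilon}\right),\qquad\gamma_B^2=\gamma^2\left(1+\frac y\epsilon\right).
$$

The pole in the impurity term cancels, which checks eq. (9) against the known flow of $y$. The only remaining pole is $5u^2/(72\cdot16\pi^2\epsilon)$, which is exactly the mass counterterm of the three-dimensional theory [14]. Removing it leaves

$$
r(\mu)=s+\frac5{72}\lambda T^2\left[1+g(1+z_1-\gamma_E)\right]-n\gamma^2\chi_0(1-2y).\tag{14}
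$$

Without the dots, the theory (8) is superrenormalizable and has the single scale $u$. It is critical at

$$
r_c(\mu)=u^2\left[\mathcal R+\frac5{288\pi^2}\ln\frac{3\mu}u\right].\tag{15}
$$

The pure number $\mathcal R\approx2\times10^{-3}$ is nonperturbative and has been calculated by Kastening [14]. This way of locating a transition is borrowed from work on the dilute Bose gas. The value of $\mathcal R$ does not enter eq. (1).

Equating (14) and (15), we obtain the phase boundary to next-to-leading order:

$$
s+\frac{5\lambda T_N^2}{72}\left\{1+g\left[2\ln\frac{2\pi g}3+1+\gamma_E+z_1-\frac{576\pi^2}5\mathcal R\right]\right\}=\frac{n\gamma^2X}{3T_N}(1-2y).\tag{16}
$$

The omitted matching diagrams are $O(g^3T^2)$. The leading omitted operators in eq. (8) are quartic vertices of order $g^2T$, including the one due to disorder. They are smaller than $u$ by a factor $g$. They also remain small near the transition, because disorder is irrelevant at the three-dimensional Heisenberg fixed point, whose specific-heat exponent is negative [15]. They shift $r_c$ by $O(u\,g^2T\ln g)$. Equation (16) is therefore accurate to relative order $g^2\ln g$.

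A vacancy also generates irrelevant operators absent from eq. (2), the leading one being $\boldsymbol\phi^2(\mathbf r_i)$. Its coefficient is of order $1/J$ and adds to $\gamma^2\chi_0\sim g/T$. The relative correction is $O(x^{1/3}|\ln x|)$, which is smaller than every power of $g$.

At $s=0$, eq. (16) gives

$$
T_N^3=\frac{24}5\,\frac{\gamma^2}\lambda\,Xn\left[1-2g\ln g+O(g)\right].
$$

We insert eq. (4) and $-2g\ln g=\frac{12}{11}\ell^{-1}\ln\ell+O(\ell^{-1})$, and obtain

$$
T_N^3=T_0^3\left[1+b_S\frac{\ln\ell}\ell+O(\ell^{-1})\right].
$$

Since $\ell=\frac13|\ln x|+O(1)$, the cube root of this expression is eq. (1).

We now turn to the ground state. Define $m^2=s+\lambda\phi^2/6$ and $m_L^2=s+\lambda\phi^2/2$. Equation (6) then reads $m^2h=n\gamma^2S$. The second variation of eq. (5) has the longitudinal and transverse kernels

$$
K_L=k^2+\omega^2+m_L^2,\qquad K_T=k^2+\omega^2+m^2-\frac{n\gamma^2Sh}{h^2+\omega^2}.\tag{17}
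$$

The off-diagonal spin response $\chi_{xy}$ is odd in $\sigma$ and averages to zero. The static longitudinal channel has an additional term $-n\gamma^2S^2/T$ between every pair of replicas, which comes from the square of the first variation of $\ln Z_\sigma$. To one loop, the energy density is

$$
E=\frac s2\phi^2+\frac\lambda{24}\phi^4-nSh+\int\frac{d\omega}{2\pi}\int_k\left(\frac12\ln K_L+\ln K_T\right)-\frac{n\gamma^2S^2}2\int_k\frac1{k^2+m_L^2}.\tag{18}
$$

We differentiate with respect to $\phi$ and use $m^2h=n\gamma^2S$ in the loop terms. With $v=h^2+\omega^2$, the transverse kernel becomes $K_T=k^2+\omega^2(1+m^2/v)$. After the momentum integration, it contributes to $\phi^{-1}dE/d\phi$ the amount

$$
-\frac1{8\pi^2}\int_{h^2}^\infty dv\,\sqrt{1+\frac{m^2}v}\left[\frac\lambda3-\gamma^2m^2\,\frac{v-2h^2}{v^2}\right].
$$

Dimensional regularization multiplies the integrand by $(1+2\epsilon)\{\mu^2/[4\omega^2(1+m^2/v)]\}^\epsilon$. Put $w=(1+m^2/h^2)^{1/2}$ and $L=\ln[\mu/(h+hw)]$. After subtraction of the poles, the integrals of the square root with weights $1$, $v^{-1}$ and $v^{-2}$ are respectively

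$$
m^2\left(L+\tfrac12\right)-h^2(w-1),\qquad 2(L+w),\qquad\frac{2(w^3-1)}{3m^2}.
$$

Adding the longitudinal and disorder terms of eq. (18) gives the equation of state

$$
\begin{aligned}
\frac{n\gamma S}{\phi}=m^2&+\frac g4m_L^2\left(\ln\frac{m_L^2}{\mu^2}-1\right)+\frac{\pi gS}2\,\frac{m^2h}{m_L}\\
&-\frac g3\left[m^2\left(L+\tfrac12\right)-h^2(w-1)\right]+y\left[m^2(L+w)-\tfrac23h^2(w^3-1)\right].
\end{aligned}\tag{19}
$$

This equation is infrared finite, and its explicit dependence on $\mu$ cancels against the one-loop running in eq. (3).

At $s=0$ and $\mu\sim h$, all loop terms are of relative order $g$. Equation (4) then gives

$$
\frac{m^2}{h^2}=\frac\lambda{6\gamma^2}\to\frac4{11},\qquad h^3\simeq\frac{11\pi^2}{2\ell}Sn,\qquad\phi^3\simeq\frac{11}{4\pi}\sqrt{\frac\ell2}\,Sn.\tag{20}
$$

A correlation volume thus contains $n/m^3\sim\ell$ impurities. This growing number is the physical reason why the saddle point becomes exact.

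The anomalous dimension of $\phi$ is $O(g^2)$ and is integrable in $\ell$. Hence $M_s/\phi$ tends to a constant, and

$$
M_s\propto x^{1/3}|\ln x|^{1/6}.\tag{21}
$$

The power agrees with the formula $\beta/3\nu$ of ref. 4 for $\beta=\nu=1/2$, although the value $2/3$ is quoted in the preprint of that work.

The constant can be taken from the undoped magnet. For $n=0$ and $s<0$, eqs. (6) and (10) give $\phi^2=\frac5{12}T_N^2$, so that $M_s/T_N$ has a finite limit $A$ at the QCP [8]. For the doped system at $\delta=0$, eqs. (1) and (20) give

$$
\frac{M_s}{T_N}\simeq A\sqrt{\frac{12}5}\left[\frac5{4\pi(S+1)}\right]^{1/3}\left(\frac{|\ln x|}6\right)^{1/6}.\tag{22}
$$

For $S=1/2$ this is $0.738\,A\,|\ln x|^{1/6}$.

The zeros of eq. (17) give the leading excitation spectrum. At real frequency the transverse modes obey $k^2=\omega^2[1+m^2/(h^2-\omega^2)]$. There is a spin-wave branch with velocity $c^*=c/w$ and an upper branch starting at $\omega_+=wh$. A two-branch spectrum was found earlier for doped spin-Peierls systems [16]. At the QCP, eq. (20) makes its parameters universal:

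$$
\frac{c^*}c\to\sqrt{\frac{11}{15}},\qquad h^2:m_L^2:\omega_+^2\to11:12:15\qquad(x\to0).\tag{23}
$$

Here $h$ is the spin-flip energy of an impurity and $m_L$ is the energy of the amplitude mode.

We finally discuss how these results could be tested. Equation (1) predicts $T_N$ from the impurity density and the three velocities of the undoped critical system. Equation (12) on the ordered side requires in addition only the undoped Néel temperature. Quantum Monte Carlo simulation of unfrustrated three-dimensional ladder or dimer lattices would give the cleanest test, since spin anisotropy is absent there. Mg-doped TlCuCl₃ under pressure [2] is a natural experimental candidate. We have made no comparison with simulations or data.

The limiting numbers are approached only logarithmically. At accessible concentrations one should use eqs. (16) and (19), with $g$ and $y$ fixed at one scale and evolved by eq. (3). The expansion does not apply to the WC region, to two dimensions, or to compounds whose correlation lengths are only a few lattice spacings.

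In summary, the SC region of three-dimensionally coupled ladders with nonmagnetic impurities admits a controlled expansion, because the bulk and impurity couplings vanish logarithmically at a universal ratio. The scaling law $T_N\propto x^{1/3}$ acquires no logarithmic factor, and its amplitude and leading correction are given by eq. (1). The staggered moment acquires a factor $|\ln x|^{1/6}$. On the gapped side, a region with $T_N\propto x$ separates the WC region from the cube-root law, and eq. (12) describes the crossover between the two power laws.
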